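# Half a commutator suffices: a sharp limiting absorption principle for dissipative form perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the limiting absorption principle for $H=H_0-i\Theta_1-iL^*\Gamma L$ under a Mourre estimate. The part $H_0-i\Theta_1$ needs one commutator with the conjugate operator, the factor $L$ needs half a commutator, and $\Gamma$ needs none, each with a Dini condition. The damping need not be small or decaying, and $H$ need not be of class $C^1(A)$. We obtain endpoint resolvent bounds and the optimal Hölder exponent, with explicit dependence on the Mourre constant. Examples show that the conditions on $\Theta_1$ and $L$ are sharp.

## 1. Known results

Let $H=H_0-i\Theta$, where $H_0$ is self-adjoint and semibounded and $\Theta\ge0$ is form bounded. Royer [R2, Theorem 4.1] assumes that $H$ has two form-bounded commutators with a self-adjoint operator $A$, and that a Mourre estimate holds with constant $\alpha$. For $\delta>1/2$ he proves
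$$\|\langle A\rangle^{-\delta}(H-z)^{-1}\langle A\rangle^{-\delta}\|\le C/\alpha ,$$
and obtains Hölder continuous boundary values, with exponent $\frac{2\delta-1}{2\delta+1}$. The related dissipative theories [R1, BoG, R3] also use at least two commutators.

The weakest regularity assumption I know of in a dissipative Mourre theory is due to Asch and Bourget [AB]. They prove boundedness and continuity, with weights $\langle A\rangle^{-\delta}$, for contractions in the class $\mathcal C^{1,1}(A)\subset C^1(A)$.

For self-adjoint operators, $\mathcal C^{1,1}(A)$ gives the limiting absorption principle on the Besov space $\mathcal H_{1/2,1}$ [ABG]. The class $\mathcal C^{1+\rho}(A)$ gives Hölder exponent $\rho$ with weights $\langle A\rangle^{-1/2-\rho}$ [BGS]. These classes are optimal. Kruse [K] recently proved both results for unitary operators, and for self-adjoint operators without a spectral gap. For smoother self-adjoint operators, bounds between unit spectral intervals of $A$ go back to Mourre [M2].

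All these theorems require at least one full commutator. We show that for the damping the correct threshold is half a commutator, imposed on a square root.

## 2. The main theorem

Inner products are antilinear in the first variable, and $T[v]=\langle v,Tv\rangle$. Let $H_0$ and $A$ be self-adjoint on $\mathcal H$. We do not assume that $H_0$ is semibounded. Put $\mathcal K=D(|H_0|^{1/2})$, with norm $\|\langle H_0\rangle^{1/2}v\|$, so that $\mathcal K\subset\mathcal H\subset\mathcal K^*$.

Let $A'$ be any self-adjoint operator on an auxiliary Hilbert space $\mathcal Y$. Take
$$0\le\Theta_1\in\mathcal L(\mathcal K,\mathcal K^*),\qquad L\in\mathcal L(\mathcal K,\mathcal Y),\qquad \Gamma\in\mathcal L(\mathcal Y),\quad \operatorname{Re}\Gamma\ge c>0,$$
and set
$$S=H_0-i\Theta_1,\qquad H=S-iL^*\Gamma L,\qquad \Theta=\Theta_1+L^*L .$$
When $\Gamma=1$ we have $H=H_0-i\Theta$. Fix $\alpha\in(0,1]$ and a bounded open interval $J$.

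**(H1)** The group $e^{itA}$ restricts to a strongly continuous group on $\mathcal K$.

Define
$$S(t)=e^{-itA}Se^{itA},\qquad L(t)=e^{-itA'}Le^{itA},\qquad \Gamma(t)=e^{-itA'}\Gamma e^{itA'} ,$$
and define $H(t)$, $H_0(t)$, $\Theta_1(t)$, $\Theta(t)$ in the same way as $S(t)$. Let
$$\omega_X(h)=\sup_{|t|\le1,\ |s|\le h}\|X(t+s)-2X(t)+X(t-s)\| .$$

**(H2)** There is a summable sequence $\eta=(\eta_k)_{k\ge0}$ such that
$$\omega_X(2^{-k})\le(\alpha2^{-k})^\nu\,\eta_k\qquad\text{for }(X,\nu)=(S,1),\ (L,\tfrac12),\ (\Gamma,0).$$

In the usual terminology, $S$ is of class $\mathcal C^{1,1}$ and $L$ is of class $\mathcal C^{1/2,1}$. By Lemma 3 below, $B_0=[H_0,iA]=\operatorname{Re}S'(0)$ exists in $\mathcal L(\mathcal K,\mathcal K^*)$.

**(H3)** For some $\beta\ge0$, $\ \mathbf 1_J(H_0)(B_0+\beta\Theta)\mathbf 1_J(H_0)\ge\alpha\mathbf 1_J(H_0)$.

To track constants, fix $\Upsilon\ge1$ such that
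$$\beta,\ \|\Theta\|,\ \|\Gamma\|\le\Upsilon,\qquad \operatorname{Re}\Gamma\ge\Upsilon^{-1},\qquad \|B_0\|,\ \sup_{|t|\le1}\|L(t)-L\|\le\sqrt\alpha\,\Upsilon .$$
For a single operator this is no restriction.

For $\operatorname{Im}z>0$, the inverse $R(z)=(H-z)^{-1}:\mathcal K^*\to\mathcal K$ exists by Lemma 2. Let $\Pi_m=\mathbf 1_{[m,m+1)}(A)$ for $m\in\mathbb Z$, and put
$$\|f\|_{[\rho]}=\sup_{r\ge0}\ (1+r)^\rho\sum_{|m|\ge r}\|\Pi_mf\|,\qquad 0\le\rho\le1 .$$
Thus $\|f\|_{[0]}=\sum_m\|\Pi_mf\|$. By Cauchy–Schwarz, this is dominated by the $\mathcal H_{1/2,1}$ norm, and $\|f\|_{[\rho]}\le C_\rho\|\langle A\rangle^{1/2+\rho}f\|$ for $\rho>0$.

**Theorem 1.** *Assume (H1)–(H3). Let $I\subset J$ be a compact interval, and let $z,z'$ range over $\mathbb C_{I,+}=\{\operatorname{Re}z\in I,\ \operatorname{Im}z>0\}$. Below, $C$ depends only on $I,J,\Upsilon,\eta$, and on $\rho$ or $\kappa$ where they occur.*

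*(i) For all $f,g\in\mathcal H$,*
$$|\langle g,R(z)f\rangle|\le C\alpha^{-1}\|f\|_{[0]}\|g\|_{[0]}.$$

*(ii) If $\|f\|_{[0]}$ and $\|g\|_{[0]}$ are finite, then $\langle g,R(z)f\rangle$ extends continuously to $\overline{\mathbb C_{I,+}}$. If $\varphi$ is Borel and $\sum_m\sup_{[m,m+1)}|\varphi|^2<\infty$, then $\varphi(A)R(z)\varphi(A)$ extends continuously in operator norm.*

*(iii) If $\eta_k\le\Upsilon2^{-\rho k}$ with $0<\rho<1$, then*
$$|\langle g,(R(z)-R(z'))f\rangle|\le C\alpha^{-1-\rho}|z-z'|^\rho\,\|f\|_{[\rho]}\|g\|_{[\rho]},$$
*and $\|\Pi_mR(z)\Pi_{m'}\|\le C\alpha^{-1}(1+m'-m)^{-\rho}$ for $m\le m'$.*

*(iv) The bound (i) also holds for $(H'-z)^{-1}$ whenever $H'\in\mathcal L(\mathcal K,\mathcal K^*)$ satisfies, for some $\kappa\ge1$,*
$$-\operatorname{Im}H'\ge\kappa^{-1}\Theta,\qquad |\langle v,(H'-H_0)v'\rangle|\le\kappa\,\Theta[v]^{1/2}\Theta[v']^{1/2}. \tag{1}$$
*In particular, in (i) the damping may be replaced by any comparable form, with no regularity at all.*

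**What is new.** The main gain is in the hypotheses. Since $A'$ is arbitrary, (H2) does not require $L$ to decay. Sections 7 and 8 give operators covered by the theorem that are not of class $C^1(A)$, and so lie outside all the results of Section 1. Section 7 also proves sharpness.

The conclusions improve on [R2] even under its own hypotheses. Take $L=0$. Those hypotheses give $S''(t)=e^{-itA}[[H,iA],iA]e^{itA}$ weakly, and hence
$$\omega_S(h)\le M^2\alpha\Upsilon h^2,\qquad M=\sup_{|t|\le2}\|e^{itA}\|_{\mathcal L(\mathcal K)}.$$
Gronwall's lemma, applied to $H_0[e^{itA}v]$, bounds $M$ in terms of $\Upsilon$ and the lower bound of $H_0$. So (H2) holds with $\eta_k=C2^{-k}$. We keep the bound $C/\alpha$ and extend it to an endpoint space. For $\frac12<\delta<\frac32$, we raise the Hölder exponent from $\frac{\delta-1/2}{\delta+1/2}$ to $\delta-\frac12$, which is optimal already for self-adjoint operators. For $\delta\ge\frac32$ we get every exponent below $1$.

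**Method.** We transform the resolvent equation into a convolution equation on the line and compute the energy flux through a point. The errors are Hankel operators, estimated dyadically as in Peller's theory [P]. Energy proofs of the self-adjoint theorem, under stronger regularity, appear in [GJ, G]. Deducing continuity from a radiation estimate is a classical idea. Part (iv) uses the quadratic estimate of [M1, R2].

## 3. Preliminaries

The operator $H$ itself satisfies (1), with $\kappa=\Upsilon$.

**Lemma 2.** *If $H'$ satisfies (1) and $\operatorname{Im}z>0$, then $H'-z:\mathcal K\to\mathcal K^*$ is invertible. If $(H'-z)u=f$ or $(H'-z)^*u=f$, then*
$$\Theta[u]\le\kappa|\langle u,f\rangle|. \tag{2}$$

*Proof.* Taking imaginary parts gives (2). Hence, in both cases,
$$\|u\|_{\mathcal K}\le C_z\big(\|f\|_{\mathcal K^*}+\Theta[u]^{1/2}\big)\le C_z'\big(\|f\|_{\mathcal K^*}+\|u\|_{\mathcal K}^{1/2}\|f\|_{\mathcal K^*}^{1/2}\big),$$
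where we used (1) and the invertibility of $H_0-z$ and $H_0-\bar z$. So $H'-z$ and its adjoint are bounded below. ∎

**Lemma 3.** *The map $t\mapsto S(t)$ is norm $C^1$ on $[-\frac14,\frac14]$. There is a nondecreasing function $\sigma$ with $\sigma(0+)=0$, depending only on $\eta$ and $\Upsilon$, such that for $|t|,|t'|\le\frac14$ and $h=|t-t'|$,*
$$\|S'(t)-S'(t')\|\le\alpha\sigma(h),\quad \|L(t)-L(t')\|\le\sqrt{\alpha h}\,\sigma(h),\quad \|\Gamma(t)-\Gamma(t')\|\le\sigma(h).$$

*Proof.* Put $d_hX(t)=X(t+h)-X(t)$. For $|t+h|\le1$ we have
$$\|d_hX(t)-\tfrac12d_{2h}X(t)\|\le\tfrac12\omega_X(|h|).$$
Let $|t|\le\frac12$ and $2^{-k-1}<|h|\le2^{-k}$ with $k\ge1$. For $X=L$ or $\Gamma$, doubling the step $k-1$ times gives
$$\|d_hX(t)\|\le(\alpha2^{-k})^\nu\Big(4\Upsilon2^{-k/2}+\sum_{0\le i<k}2^{-i/2}\eta_{k-i}\Big).$$
The bracket tends to $0$ as $k\to\infty$.

For $S$, put $h_i=2^{-i}h$. The quotients $d_{h_{i-1}}S/h_{i-1}$ and $d_{h_i}S/h_i$ differ by at most $\alpha\eta_{k+i}$. They therefore converge in norm, uniformly in $t$, to a strongly continuous function. Integration in $t$ identifies the limit as $S'$. Thus
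$$\|d_hS(t)/h-S'(t)\|\le\alpha\sum_{i>k}\eta_i.$$
Applying this to $(t,h)$ and to $(t+h,-h)$ finishes the proof. ∎

In Sections 3–5, constants depend only on $I,J,\Upsilon$ and on fixed cutoff functions. Put
$$b=B_0/\alpha,\qquad e[v]=\alpha^{-1}\big(\Theta[v]+\|\mathbf 1_{\mathbb R\setminus J}(H_0)v\|_{\mathcal K}^2\big).$$

**Lemma 4.** *There are $c_0,c_1>0$ such that $p[v]:=b[v]+c_1e[v]\ge c_0\|v\|_{\mathcal K}^2$. Moreover, for $z\in\mathbb C_{I,+}$,*
$$e[v]\le\alpha^{-1}\Theta[v]+C\alpha^{-1}\|(H_0-z)v\|_{\mathcal K^*}^2. \tag{3}$$

*Proof.* Write $v=v_1+v_2$ with $v_1=\mathbf 1_J(H_0)v$. Since $\Theta[v_1]\le2\Theta[v]+2\Upsilon\|v_2\|_{\mathcal K}^2$, (H3) gives $b[v_1]\ge c\|v_1\|_{\mathcal K}^2-Ce[v]$. Also
$$|b[v]-b[v_1]|\le\Upsilon\alpha^{-1/2}\big(2\|v_1\|_{\mathcal K}\|v_2\|_{\mathcal K}+\|v_2\|_{\mathcal K}^2\big)\le\tfrac c2\|v_1\|_{\mathcal K}^2+Ce[v].$$
Together with $\|v_2\|_{\mathcal K}^2\le e[v]$, this proves the first claim. The spectral theorem gives (3). ∎

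## 4. An equation on the line

Let $\tau=2^{-n}$, where $n\ge4$ will be chosen in Section 6. Fix a real even $\phi\in C_c^\infty(-1,1)$ with $\|\phi\|_2=1$, and define
$$(\Phi u)(x)=(2\pi)^{-1/2}\int e^{isx}\phi(s)e^{-i\tau sA}u\,ds=\check\phi(x-\tau A)u .$$
Then $\Phi:\mathcal H\to L^2(\mathbb R;\mathcal H)$ is an isometry. By (H1), it maps $\mathcal K$ into $H^1(\mathbb R;\mathcal K)$.

Fix an even $\zeta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Set
$$Q=\frac{\Theta_1}{\alpha\tau},\qquad E(s)=\zeta(s)\,\frac{S(\tau s)-S-\tau sB_0}{\alpha\tau},$$
$$\ell(s)=\frac{L+\zeta(s)(L(\tau s)-L)}{\sqrt{\alpha\tau}},\qquad \gamma(s)=\Gamma+\zeta(s)(\Gamma(\tau s)-\Gamma).$$
These truncations preserve the sign of the dissipation. For all $s\in\mathbb R$,
$$q(s):=Q-\operatorname{Im}E(s)=\frac{(1-\zeta(s))\Theta_1+\zeta(s)\Theta_1(\tau s)}{\alpha\tau}\ge0,\qquad \operatorname{Re}\gamma(s)\ge\Upsilon^{-1}. \tag{4}$$

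Let $D=-i\partial_x$. We write $E,\ell,\gamma,q$ also for the Fourier multipliers $E(D),\ell(D),\gamma(D),q(D)$. Put
$$T_z=\frac{H_0-z}{\alpha\tau}+bD-iQ+E-i\ell^*\gamma\ell .$$
For $|s|\le1$, the symbol of $T_z$ is $(H(\tau s)-z)/(\alpha\tau)$. Consequently, for $f\in\mathcal H$,
$$U=\alpha\tau\,\Phi R(z)f\quad\text{and}\quad F=\Phi f\qquad\text{satisfy}\qquad T_zU=F. \tag{5}$$

Let $\mathcal G$ and $\mathcal N$ denote the space $\mathcal K$ with the Hilbert norms
$$\|v\|_{\mathcal G}^2=\|v\|_{\mathcal K}^2+Q[v],\qquad \|v\|_{\mathcal N}^2=\|v\|_{\mathcal G}^2+p[v]+e[v].$$
Since $\|Q\|\le\Upsilon/(\alpha\tau)$ and $b=p-c_1e$,
$$\|\cdot\|_{\mathcal K^*}\le C(\alpha\tau)^{-1/2}\|\cdot\|_{\mathcal G^*},\qquad |\langle v,bv'\rangle|\le C\|v\|_{\mathcal N}\|v'\|_{\mathcal N}. \tag{6}$$

Define
$$\sigma_n=2\sigma(8\sqrt\tau)+\sqrt\tau,\qquad \varepsilon_j=\eta_{n+j}+2^{-j}\sigma_n\quad(j\ge0).$$
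Then $\sum_j\varepsilon_j\to0$ as $n\to\infty$.

Say that an operator $M$ between Hilbert-valued $L^2(\mathbb R)$ spaces has **type $\nu$** if $M=\sum_{j\ge0}M_j$, where $M_j$ is convolution with a kernel supported in $[-2^j,2^j]$ and $\|M_j\|\le C2^{-\nu j}\varepsilon_j$. The type is preserved by taking adjoints and by the reflection $x\mapsto-x$.

**Lemma 5.** *With values measured in the indicated spaces:*

- *$E:\mathcal G\to\mathcal G^*$ has type $1$;*
- *$\ell-\ell(0):\mathcal K\to\mathcal Y$ has type $\frac12$;*
- *$\gamma-\Gamma:\mathcal Y\to\mathcal Y$ has type $0$;*
- *the scalar multiplier $\tau D\zeta(D)$ has type $1$.*

*Proof.* Each symbol has the form $M=\zeta Z$ with $Z(0)=0$. Write $\Delta_h^2$ for the centred second difference. We claim that
$$\|Z(s)-Z(s')\|\le\sigma_n|s-s'|^\nu\qquad(|s|,|s'|\le4),$$
$$\|\Delta_h^2Z(s)\|\le2^{-\nu j}\eta_{n+j}\qquad(|s|\le3,\ |h|\le2^{-j}).$$
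The second bound is (H2), rescaled. The first is Lemma 3 for $\ell$ and $\gamma$, and is trivial for $Z(s)=\tau s$. For $E$ we have
$$Z'(s)=\alpha^{-1}\big(S'(\tau s)-S'(0)\big)-i\alpha^{-1}\Theta_1'(0).$$
The first term has norm at most $\sigma(4\tau)$. For the second, positivity gives
$$0\le\Theta_1(\pm t)[v]\le\Theta_1[v]\pm t\,\Theta_1'(0)[v]+\alpha t\sigma(t)\|v\|_{\mathcal K}^2\qquad(0<t\le\tfrac14).$$
Taking $t=\sqrt\tau$, we get
$$\alpha^{-1}|\Theta_1'(0)[v]|\le\sqrt\tau\,Q[v]+\sigma(\sqrt\tau)\|v\|_{\mathcal K}^2.$$
Hence $\|Z'(s)\|_{\mathcal G\to\mathcal G^*}\le\sigma_n$, which proves the claim.

It follows that $\sup\|M(s)\|\le C\sigma_n$. The identity
$$\Delta_h^2(\zeta Z)=\zeta\Delta_h^2Z+(\Delta_h^2\zeta)Z+\sum_\pm(d_{\pm h}\zeta)(d_{\pm h}Z)$$
gives $\sup_s\|\Delta_h^2M(s)\|\le C2^{-\nu j}\varepsilon_j$ for $|h|\le2^{-j}$. For a positive integer $k$, $\Delta_{kh}^2M$ is a sum of $k^2$ translates of $\Delta_h^2M$. So for every $h$,
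$$\sup_s\|\Delta_h^2M(s)\|\le C(1+2^j|h|)^2\,2^{-\nu j}\varepsilon_j .$$

Choose an even Schwartz function $\psi$ with integral $1$ and Fourier support in $[-1,1]$. Put $\psi_j=2^j\psi(2^j\cdot)$, $M_0=\psi_0*M$, and, for $j\ge1$,
$$M_j=(\psi_j-\psi_{j-1})*M=\tfrac12\int(\psi_j-\psi_{j-1})(h)\,\Delta_h^2M\,dh .$$
The symbol $M$ is uniformly norm continuous by Lemma 3, so $\sum M_j=M$ uniformly. The multipliers $M_j(D)$ have the required kernel supports, and Plancherel's theorem gives the required norms. ∎

Let $0<\varepsilon<1$. An **$\varepsilon$-weight** is a bounded nondecreasing function $w:\mathbb R\to(0,\infty)$ such that, for all $a$,
$$w(a+1)\le2w(a),\qquad \sum_j\varepsilon_jw(a+2^j)\le\varepsilon w(a). \tag{7}$$
If one exists, then $\sqrt\tau\le\sum\varepsilon_j\le\varepsilon$, so positive constants are $\varepsilon$-weights too.

Let $P_a$ be multiplication by $\mathbf 1_{(-\infty,a)}$, and let $P_a^\perp=1-P_a$. Write $\|X\|_{(a,a')}$ for the $L^2$ norm on $(a,a')$, and set
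$$\|X\|_{\infty,w}=\sup_a\frac{\|X\|_{(a-1,a)}}{w(a)},\qquad \|X\|_{2,w}=\sup_a\frac{\|P_aX\|}{w(a)}.$$
Clearly $\|X\|_{\infty,w}\le\|X\|_{2,w}$. A further subscript indicates the space of values when needed.

**Lemma 6.** *Let $M$ have type $\nu\ge0$, and let $w,w'$ be $\varepsilon$-weights.*

*(a) $\|MX\|_{2,w}\le C\varepsilon\|X\|_{2,w}$. If $\nu\ge\frac12$, then also $\|MX\|_{\infty,w}\le C\varepsilon\|X\|_{\infty,w}$.*

*(b) If $r,r'\in\{2,\infty\}$ and $\nu\ge1-\frac1r-\frac1{r'}$, then*
$$|\langle X',P_aMP_a^\perp X\rangle|+|\langle X',P_a^\perp MP_aX\rangle|\le C\varepsilon\,w(a)w'(a)\|X\|_{r,w}\|X'\|_{r',w'} .$$
*In particular, this bounds $|\langle X',[M,P_a]X\rangle|$.*

*Proof.* For integers $k\ge1$ we have $\|X\|_{(a-k,a)}\le k^{1/2-1/r}w(a)\|X\|_{r,w}$. For (a), combine this with
$$\|P_aM_jX\|\le\|M_j\|\|P_{a+2^j}X\|,\qquad \|M_jX\|_{(a-1,a)}\le\|M_j\|\|X\|_{(a-1-2^j,a+2^j)},$$
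and sum using (7). For (b),
$$\begin{aligned}|\langle X',P_aM_jP_a^\perp X\rangle|&\le\|M_j\|\,\|X'\|_{(a-2^j,a)}\|X\|_{(a,a+2^j)}\\&\le C\varepsilon_j\,w'(a)w(a+2^j)\|X\|_{r,w}\|X'\|_{r',w'}.\end{aligned}$$
Sum using (7). The other term is symmetric. ∎

Part (b) explains the three exponents in (H2). The solution $U$ will only be bounded, whereas dissipation puts $\ell U$ in $L^2$. Each factor in $L^2$ saves half a commutator.

## 5. The energy estimate

**Proposition 7.** *There are $\varepsilon\in(0,1)$ and $C$, independent of $n$ and $\alpha$, with the following property. Let $w$ be an $\varepsilon$-weight, let $z\in\mathbb C_{I,+}$, and let $U,F$ be as in (5). If*
$$\sum_{m\in\mathbb Z,\ m<a}\|F\|_{(m,m+1)}\le w(a)\qquad\text{for all }a\in\mathbb R, \tag{8}$$
*then*
$$\|U\|_{\infty,w;\mathcal N}+\|\ell U\|_{2,w}\le C. \tag{9}$$

*Proof.* Replacing $w$ by $w+c$ and letting $c\downarrow0$ at the end, we may assume $\inf w>0$. Put $V=\ell U$ and
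$$\mathcal D(x)=\langle P_xU,qP_xU\rangle+\Upsilon^{-1}\|P_xV\|^2,$$
$$Y^2=\sup_a\ w(a)^{-2}\int_{a-1}^a\big(p[U(x)]+\mathcal D(x)\big)\,dx .$$
All terms are nonnegative, and $Y<\infty$ because $U\in L^2(\mathbb R;\mathcal K)$.

**Step 1.** We show that
$$\|V\|_{2,w}+\|\gamma V\|_{2,w}+\|\ell(0)U\|_{\infty,w}+\|U\|_{\infty,w;\mathcal G}\le CY. \tag{10}$$

Lemma 4 gives $\|U\|_{\infty,w;\mathcal K}\le CY$. The inequality $\|P_aV\|^2\le\Upsilon\int_a^{a+1}\mathcal D$ bounds $V$. Lemma 6(a) then bounds $\gamma V$ and $\ell(0)U=V-(\ell-\ell(0))U$.

It remains to bound $Q[U]$. For small $\varepsilon$, Lemma 5 gives $\sup_s\|E(s)\|_{\mathcal G\to\mathcal G^*}\le\frac12$. By (4),
$$Q[v]\le2q(s)[v]+\|v\|_{\mathcal K}^2\qquad\text{for every }s.$$
Apply this, through Plancherel's theorem, to $P_{x+2}U-P_xU$. Since $q\ge0$, we obtain
$$\int_x^{x+2}Q[U]\le4\mathcal D(x)+4\mathcal D(x+2)+\int_x^{x+2}\|U\|_{\mathcal K}^2 .$$
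Averaging over $x\in(a-2,a-1)$ gives $\int_{a-1}^aQ[U]\le Cw(a)^2Y^2$. This proves (10).

**Step 2.** We show that
$$\int_{a-1}^ae[U(x)]\,dx\le Cw(a)^2(1+\varepsilon^2Y^2). \tag{11}$$

We use (3). Its first term is $\alpha^{-1}\Theta[U]=\tau(Q[U]+\|\ell(0)U\|^2)$, which is controlled by (10) because $\tau\le\varepsilon^2$. For its second term, (5) and $\zeta(D)U=U$ give
$$\alpha^{-1/2}(H_0-z)U=\sqrt\alpha\,\tau F-\alpha^{-1/2}B_0\,\tau D\zeta(D)U+\sqrt\alpha\,\tau\big(iQU-EU+i\ell^*\gamma V\big).$$
We estimate the three terms on the right in $\|\cdot\|_{\infty,w;\mathcal K^*}$.

- The first is at most $1$, by (8).
- The second is at most $C\varepsilon Y$, by Lemmas 5 and 6(a) and the bound $\|B_0\|\le\sqrt\alpha\Upsilon$.
- In the third, the bracket is at most $C(\alpha\tau)^{-1/2}Y$. This follows from (6), (10), Lemma 6(a) and $\|\ell(0)\|\le C(\alpha\tau)^{-1/2}$. So the term is at most $C\sqrt\tau\,Y\le C\varepsilon Y$.

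This proves (11).

**Step 3.** Write $P=P_a$ and apply $-\operatorname{Im}\langle PU,\cdot\rangle$ to $T_zU=F$. Since $U\in H^1(\mathbb R;\mathcal K)$,
$$-\operatorname{Im}\langle PU,bDU\rangle=\operatorname{Re}\int_{-\infty}^a\langle U,bU'\rangle=\tfrac12b[U(a)].$$
Using also $\ell PU=PV+[\ell,P]U$, we obtain the flux identity
$$\begin{aligned}&\tfrac12b[U(a)]+\frac{\operatorname{Im}z}{\alpha\tau}\|PU\|^2+\langle PU,qPU\rangle+\operatorname{Re}\langle PV,\gamma PV\rangle\\&\quad=-\operatorname{Im}\langle PU,F\rangle+\operatorname{Im}\langle U,PEP^\perp U\rangle-\operatorname{Re}\langle[\ell,P]U,\gamma V\rangle-\operatorname{Re}\langle V,P\gamma P^\perp V\rangle .\end{aligned}$$

By (8), the first term on the right is at most $Cw(a)^2Y$. The constant operators $\ell(0)$ and $\Gamma$ commute with $P$. So Lemma 6(b) applies to the other three terms, with $\nu=1,\frac12,0$ respectively. By (10), each is at most $C\varepsilon w(a)^2Y^2$. In view of (4),
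$$\tfrac12b[U(a)]+\mathcal D(a)\le Cw(a)^2(Y+\varepsilon Y^2).$$

Integrate this over a unit interval and add $c_1/2$ times (11). Taking the supremum gives
$$Y^2\le C(1+Y+\varepsilon Y^2).$$
For small $\varepsilon$ it follows that $Y\le C$. Together with (10) and (11), this proves (9). ∎

## 6. Proof of Theorem 1

Fix $\varepsilon$ as in Proposition 7. Below, $n$ is chosen in terms of $I,J,\Upsilon,\eta,\rho$ only, and constants may now depend on it.

**Weights.** Put $w_\rho(a)=(1+a_-)^{-\rho}$, where $a_-=\max(-a,0)$.

Take $n$ so large that $\sum\varepsilon_j\le\varepsilon/2$. Then $w_0=1$ is an $\varepsilon$-weight. Writing $\Lambda w(a)=\sum_j\varepsilon_jw(a+2^j)$, set
$$w_*=\sum_{i\ge0}\varepsilon^{-i}\Lambda^iw_1 .$$
Then $w_1\le w_*\le2$ and $\Lambda w_*\le\varepsilon w_*$. Monotonicity and the first inequality in (7) are inherited from $w_1$. So $w_*$ is an $\varepsilon$-weight, and $w_*(-\infty)=0$ by dominated convergence.

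Under the assumption of (iii), $\varepsilon_j\le(\Upsilon\tau^\rho+\sigma_n)2^{-\rho j}$. Splitting the sum at $2^j=a_-/2$ shows that
$$\sum_j2^{-\rho j}w_\rho(a+2^j)\le C_\rho w_\rho(a).$$
So in that case $w_\rho$ is an $\varepsilon$-weight for large $n$.

**Sources.** Since $\check\phi$ is a Schwartz function,
$$\|\Phi\Pi_kf\|_{(m,m+1)}\le C\langle m-\tau k\rangle^{-3}\|\Pi_kf\|. \tag{12}$$
Summing separately over $|k|\ge r/2$ and $|k|<r/2$ gives, for $0\le\rho\le1$,
$$\sum_{|m|\ge r}\|\Phi f\|_{(m,m+1)}\le C(1+r)^{-\rho}\|f\|_{[\rho]}. \tag{13}$$
Hence (9) holds whenever $\|f\|_{[\rho]}\le1$ and $w\ge w_\rho$ is an $\varepsilon$-weight.

**Proof of (i).** Since $\Phi$ is isometric,
$$\alpha\tau|\langle g,R(z)f\rangle|\le\sum_m\|\Phi g\|_{(m,m+1)}\|U\|_{(m,m+1)}. \tag{14}$$
Apply (9) with $w=1$, and (13) with $\rho=0$.

**A modulus of continuity.** Let $\|f\|_{[\rho]},\|g\|_{[\rho]}\le1$, and let $w$ be an $\varepsilon$-weight with $w_\rho\le w\le2$. We claim that, for all integers $r\ge0$,
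$$\alpha|\langle g,(R(z)-R(z'))f\rangle|\le C\Big(w(-r)+\frac{|z-z'|}{\alpha}\sum_{m=0}^rw(-m)\Big). \tag{15}$$

Put $G=\Phi g$ and $W=\alpha\tau\,\Phi R(z')^*g$, so that $T_{z'}^*W=G$. Our hypotheses are invariant under
$$(H_0,\Theta_1,L,\Gamma,A,A',J)\longmapsto(-H_0,\Theta_1,L,\Gamma^*,-A,-A',-J).$$
This substitution replaces $H$ by $-H^*$, $(\Phi u)(x)$ by $(\Phi u)(-x)$, and $\ell(s)$ by $\ell(-s)$. It leaves $b,e,Q$ unchanged. So the reflections of $W$ and $\ell W$ satisfy the bounds (9). In particular, $W$ and $\ell W$ themselves satisfy them with the constant weight $1$.

Let $a\in(r,r+1)$ and $\chi=P_a-P_{-a}$. Integration by parts gives
$$\langle G,\chi U\rangle-\langle W,\chi F\rangle=\frac{z-z'}{\alpha\tau}\langle W,\chi U\rangle+\mathcal J(a)-\mathcal J(-a), \tag{16}$$
where
$$\mathcal J(x)=i\langle W(x),bU(x)\rangle+\langle W,[E-i\ell^*\gamma\ell,P_x]U\rangle .$$
Expand
$$\langle W,[\ell^*\gamma\ell,P_x]U\rangle=\langle\gamma^*\ell W,[\ell,P_x]U\rangle+\langle\ell W,[\gamma,P_x]\ell U\rangle-\langle[\ell,P_x]W,\gamma\ell U\rangle .$$
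Apply Lemma 6, with weight $w$ for the factors containing $U$ and weight $1$ for those containing $W$. Together with (6), this gives
$$|\mathcal J(x)|\le C\|W(x)\|_{\mathcal N}\|U(x)\|_{\mathcal N}+Cw(x).$$
Therefore $\int_r^{r+1}|\mathcal J(-a)|\,da\le Cw(-r)$. Reflecting and exchanging the roles of $U$ and $W$ gives the same bound for $\mathcal J(a)$.

Next, use the decay of $U$ on the negative half-line and that of $W$ on the positive half-line. This gives
$$|\langle W,\chi U\rangle|\le C\sum_{m=0}^rw(-m).$$
Finally, by (13), the left side of (16) differs by at most $Cw(-r)$ from
$$\langle G,U\rangle-\langle W,F\rangle=\alpha\tau\langle g,(R(z)-R(z'))f\rangle.$$
Averaging (16) over $a\in(r,r+1)$ proves (15).

**Proof of (ii).** Apply (15) with $\rho=1$ and $w=w_*$. Since $w_*(-\infty)=0$, each $\Pi_mR(z)\Pi_{m'}$ is uniformly norm continuous on $\mathbb C_{I,+}$. By (i), both functions in (ii) are uniform limits of the functions obtained by truncating $f$, $g$ and $\varphi$ to finitely many unit spectral intervals. They are therefore uniformly continuous, and extend to the closure.

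**Proof of (iii).** If $0<|z-z'|\le\alpha$, apply (15) with $w=w_\rho$ and $r=\lfloor\alpha/|z-z'|\rfloor$. The sum in (15) is at most $Cr^{1-\rho}$, and the Hölder estimate follows. If $|z-z'|>\alpha$, it follows from (i).

For the second estimate, subtracting $m'$ from both $A$ and $A'$ changes none of the hypotheses. So we may take $m'=0$. Then (9), (12) and (14) give
$$\alpha\tau\|\Pi_mR(z)\Pi_0\|\le C\sum_k\langle k-\tau m\rangle^{-3}w_\rho(k+1)\le Cw_\rho(\tau m)\le C'w_\rho(m).$$

**Proof of (iv).** Fix $z$ and put $R'=(H'-z)^{-1}$. Let $N$ and $N'$ be the suprema of $|\langle g,R(z)f\rangle|$ and $|\langle g,R'f\rangle|$ over $\|f\|_{[0]},\|g\|_{[0]}\le1$. Both are finite. For such $f$ and $g$, (1) and (2) give
$$|\langle g,(R'-R(z))f\rangle|=|\langle R(z)^*g,(H-H')R'f\rangle|\le(\kappa+\Upsilon)\sqrt{\kappa\Upsilon NN'} .$$
Hence $N'\le N+C\sqrt{NN'}$, and so $N'\le C'N$. ∎

## 7. Sharpness

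Let $\mathcal H=L^2(\mathbb R_\xi)$ and $A=i\partial_\xi$. Let $H_0$ be multiplication by a smooth nondecreasing function that equals $\xi$ on $[-3,3]$ and is constant near $\pm\infty$. Then (H1) and (H3) hold with $J=(-1,1)$, $\alpha=1$ and $\beta=0$. We take $\Gamma=1$.

This model already shows that Theorem 1 goes beyond $C^1(A)$. Let $\Theta_1=0$ and $A'=A$. Let $L$ be multiplication by a bounded real function that is Hölder of some order greater than $\frac12$ and whose square is not Lipschitz. The theorem applies, but neither $H$, nor its resolvent, nor its Cayley transform is of class $C^1(A)$.

Fix a real $f\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. It lies in the domain of every power of $A$.

**Proposition 8.** *Let $\eta_k\in(0,1]$ be nonincreasing, with $2^k\eta_k$ nondecreasing.*

*(a) There is a rank-one $L$ with $\omega_L(2^{-k})\le C2^{-k/2}\eta_k$ such that $H=H_0-iL^*L$ has the following properties.*

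- *If $\sum\eta_k=\infty$, then $|\langle f,R(i\mu)f\rangle|\to\infty$ as $\mu\downarrow0$.*
- *If $\eta_k=2^{-\rho k}$ with $0<\rho<1$, then $\mu\mapsto\langle f,R(i\mu)f\rangle$ is not Hölder at $0$ of any order greater than $\rho$.*

*(b) If $\sum\eta_k=\infty$, the same divergence occurs with $L=0$ and a bounded $\Theta_1\ge0$ for which $\omega_S(2^{-k})\le C2^{-k}\eta_k$.*

*Proof.* Fix a nonzero $\psi\in C_c^\infty((\frac12,1);[0,1])$.

(a) Let $\mathcal Y=\mathbb C$, $A'=0$ and $L=\langle g,\cdot\rangle$, where
$$g(\xi)=\operatorname{sgn}\xi\,\sum_{j\ge0}\eta_j\psi(2^j|\xi|).$$
The two monotonicity assumptions give
$$\omega_L(2^{-k})\le C\sum_j\eta_j2^{-j/2}\min(1,4^{j-k})\le C2^{-k/2}\eta_k .$$
Since $g$ is real and odd, the rank-one resolvent formula reads
$$\langle f,R(i\mu)f\rangle=\int\frac{f^2\,d\xi}{\xi-i\mu}+i\,\frac{m(\mu)^2}{1+d(\mu)},$$
where
$$m(\mu)=\int\frac{\xi g\,d\xi}{\xi^2+\mu^2},\qquad d(\mu)=\int\frac{\mu g^2\,d\xi}{\xi^2+\mu^2}\in[0,\pi].$$
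The first term is Lipschitz in $\mu$, because $f^2\in C_c^\infty$. As $\mu\downarrow0$, $m(\mu)$ increases to $m(0)=\int g/\xi=c\sum\eta_j$ with $c>0$. This proves the divergence.

If $\eta_j=2^{-\rho j}$, then $d(\mu)\to0$. For small $\mu$,
$$m(0)^2-\frac{m(\mu)^2}{1+d(\mu)}\ge m(0)\big(m(0)-m(\mu)\big)\ge\frac{m(0)}2\int_{|\xi|<\mu}\frac g\xi\,d\xi\ge c'\mu^\rho .$$
This proves the second assertion.

(b) Let $\Theta_1$ be multiplication by $\theta=\sum_j2^{-j}\eta_j\psi(2^j|\xi|)$. The summands have disjoint supports, so
$$\omega_S(2^{-k})\le C4^{-k}+C\sup_j2^{-j}\eta_j\min(1,4^{j-k})\le C'2^{-k}\eta_k.$$
Since $\theta\le2|\xi|$, Fatou's lemma gives
$$\liminf_{\mu\downarrow0}\operatorname{Im}\langle f,R(i\mu)f\rangle\ge\int\frac{\theta\,d\xi}{\xi^2+\theta^2}\ge c\sum_j\eta_j=\infty.\qquad∎$$

## 8. The dissipative wave guide

Let $\Omega=\mathbb R^d_x\times\Sigma_y$, with $\Sigma$ a smooth bounded domain. For $0\le a\in L^\infty(\partial\Omega)$, let $H_a$ be given by the form
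$$\int_\Omega|\nabla u|^2-i\int_{\partial\Omega}a|u|^2,\qquad u\in H^1(\Omega).$$
Let $A$ and $A'$ generate the dilations in $x$ on $L^2(\Omega)$ and $L^2(\partial\Omega)$. For the Neumann Laplacian $H_0$, (H1) holds and $H_0(t)=-e^{2t}\Delta_x-\Delta_y$ is smooth. By [R2, Proposition 3.1], the Mourre estimate holds with $\beta=0$ on every compact interval of $(0,\infty)$ containing no Neumann eigenvalue of $\Sigma$. Let $I$ be such an interval.

In [R2], $a$ must satisfy symbol-type bounds on its derivatives. No derivative is needed.

**Corollary 9.** *Suppose that, for some $0<\rho\le\frac12$,*
$$\big\|\sqrt{a(e^tx,y)}-\sqrt{a(x,y)}\big\|_{L^\infty(\partial\Omega)}\le C|t|^{1/2+\rho}\qquad(|t|\le1).$$
*Then (i)–(iii) hold for $H_a$ on $\mathbb C_{I,+}$. Moreover, (i) holds for $H_{a'}$ whenever $a'$ is measurable and $\kappa^{-1}a\le a'\le\kappa a$.*

*Proof.* Take $\Theta_1=0$, $\Gamma=1$ and $Lu=\sqrt a\,u|_{\partial\Omega}$. Then $L(t)u=\sqrt{a(e^{-t}x,y)}\,u|_{\partial\Omega}$. The trace theorem gives (H2) with $\eta_k=C2^{-\rho k}$, and Theorem 1 applies. ∎

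For example, the uniform bound holds for every measurable $a'$ comparable to $\langle x\rangle^{-s}$, for any $s\ge0$.

For $\rho<\frac12$, all the conclusions hold for the non-decaying damping
$$a(x)=\big(1-2|\sin\log|x||^{1/2+\rho}\big)_+^2 .$$
This function is invariant under $x\mapsto e^\pi x$. Testing $\Theta(t)-\Theta$ on $e^{-k\pi d/2}v(e^{-k\pi}x)$, with $v\in C_c^\infty(\mathbb R^d)$, and letting $k\to\infty$ gives
$$\|\Theta(t)-\Theta\|_{\mathcal L(\mathcal K,\mathcal K^*)}\ge c\|a(e^{-t}\cdot)-a\|_\infty\ge c'|t|^{1/2+\rho}$$
for small $t$. So even the first commutator $[H_a,iA]$ fails to be form bounded.
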